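\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\hZ}{\widehat{\mathbb{Z}}'}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\sat}{\mathrm{sat}}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\ul}{\underline}
\newcommand{\ol}{\overline}
\newcommand{\et}{\mathrm{\acute{e}t}}
\newcommand{\ket}{\mathrm{k\acute{e}t}}
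\newcommand{\letale}{\mathrm{l\acute{e}t}}
\newcommand{\lSch}{\mathrm{lSch}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{Logarithmic $v$-descent via inertia groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Opdan, Park, and {\O}stv{\ae}r that log \'etale cohomology with torsion coefficients satisfies log $v$-descent. The proof splits a homomorphism of log inertia groups. We also give a direct proof of their identification of log $v$-covers with universally subtrusive morphisms.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Our purpose is to simplify the proof of the descent theorem of Opdan, Park, and {\O}stv{\ae}r \cite[Theorem 4.10]{OPO}. For a torsion \'etale sheaf $\cG$ on a scheme $S$, that theorem says that the functor
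\[
(\alpha\colon X\to S)\longmapsto R\Gamma_{\letale}(X,\alpha^*\cG)
\]
on quasi-compact and quasi-separated (qcqs) fs log schemes over $S$ satisfies descent for the log $v$-topology. There is no noetherian hypothesis, and the torsion need not be invertible on $S$. We prove the theorem in this generality as Theorem \ref{thm:main}. Park has since used it in his work on the six functors for Kummer \'etale cohomology \cite[\S 7]{Park}.

For schemes, the $v$-topology comes from the work of Rydh \cite{Rydh} and Bhatt--Scholze \cite{BS}. Descent for \'etale cohomology rests on the fact that a proper surjection acquires a section over a geometric point; see \cite[Expos\'e Vbis]{SGA4} and \cite[Proposition 5.2]{BM}. As \cite[Remark 4.13]{OPO} points out, this fails for log schemes: the standard log point has no section over its underlying point.

The proof in \cite{OPO} gets around the problem by reshaping the cover. It is made integral by F.~Kato's theorem \cite{FKato}, and then saturated by Tsuji's theorem. The second step requires a separate descent result for $p$-th roots, based on Vidal's universal Kummer homeomorphisms. Log points are then replaced by tori, using toric resolution, log purity, log proper base change, and a localization argument on the projective line. Torsion at the residue characteristic is treated by Artin--Schreier theory.

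We invoke none of these results. Our observation is that the missing section exists on \emph{log inertia groups}. The cohomology of a strictly local fs log scheme is that of its log inertia group, which is a free module over the prime-to-$p$ completion of $\Z$. After one Kummer \'etale base change, a finite exact morphism induces surjections of these groups, and the inertia groups of its \v{C}ech nerve are their fiber products. A surjection onto a free module splits, and a splitting contracts the \v{C}ech complex. This argument, given in Proposition \ref{prop:finite}, treats all torsion coefficients at once.

Section \ref{sec:valuation} constructs the log valuation rings we need by an explicit formula. In Section \ref{sec:covers} we deduce that a log $v$-cover is a $v$-cover on underlying schemes, and we prove two elementary lemmas on exact morphisms. That section ends with a short proof of \cite[Theorem 3.23]{OPO}, which is not needed for descent.

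Section \ref{sec:cohomology} proves the descent theorem. We keep two ideas from \cite{OPO}: to begin with a log blow-up of the base, and to factor $Y\to X$ through $\ul{Y}\times_{\ul{X}}X$. Besides foundational facts, we quote two theorems. One is $v$-descent for schemes. The other is Nakayama's comparison of Kummer \'etale and log \'etale cohomology, which \cite{OPO} also quotes. No result of \cite{OPO} is used.

\subsection*{Convention}
Terminology follows \cite{Ogus}. As in \cite{OPO}, log structures are Zariski and log \'etale covering families are finite; see \cite{HS} for the care that infinite families require. Fiber products of log schemes are saturated. A morphism $f$ is \emph{finite} or \emph{surjective} if the underlying morphism of schemes $\ul{f}$ is. A log scheme is \emph{strictly local} if its underlying scheme is the spectrum of a strictly henselian local ring. We write $\cM_x$ for the stalk of the log structure at $x$, and $\ol{\cM}_x=\cM_x/\cO_x^*$.

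\section{Log valuation rings}
\label{sec:valuation}

In this section we lift valuations on a scheme to any integral log structure that it carries.

An integral monoid $P$ is \emph{valuative} if $P^\gp=P\cup(-P)$. Such a monoid is saturated. Every integral monoid $M$ is dominated by a valuative one: there is a valuative $N$ with $M\subset N\subset M^\gp$ and $M\cap N^*=M^*$ \cite[\S I.2.4]{Ogus}.

\begin{definition}[{\cite[\S 2]{OPO}}]
A \emph{log valuation ring} $(V,P)$ consists of a valuation ring $V$, a valuative monoid $P$, and a homomorphism $\beta\colon P\to (V,\times)$ inducing $\beta^{-1}(V^*)\cong V^*$. A homomorphism $(V,P)\to(W,Q)$ of log valuation rings is an \emph{extension} if $V\to W$ is an extension of valuation rings, that is, injective and local.
\end{definition}

\begin{lemma}
\label{lem:lex}
Let $V$ be a valuation ring with algebraically closed fraction field $K$, and let $M$ be an integral monoid. Every homomorphism $\theta\colon M\to (V,\times)$ factors as $M\to P\to V$ for some log valuation ring $(V,P)$.
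\end{lemma}

\begin{proof}
Consider the face $F=\theta^{-1}(V-\{0\})$. Since $K^*$ is divisible, the induced homomorphism $F^\gp\to K^*$ extends to $\chi\colon M^\gp\to K^*$. Choose a valuative monoid $N\subset M^\gp$ dominating the localization $M_F$. Then $\Gamma=M^\gp/N^*$ is a totally ordered group, and the projection $h\colon M\to\Gamma$ is zero on $F$ and positive on $M-F$. Set
\[
P=\big(\{0\}\times(V-\{0\})\big)\cup\big(\Gamma_{>0}\times K^*\big)\subset\Gamma\times K^*,
\]
with $\beta(0,c)=c$ and $\beta(\gamma,c)=0$ for $\gamma>0$. Then $(V,P)$ is a log valuation ring and $\theta=\beta\circ(h,\chi)$.
\end{proof}

\begin{corollary}
\label{cor:lift}
Let $X$ be a log scheme that locally has integral charts, and let $V$ be as above. Every morphism $\Spec V\to\ul{X}$ underlies a morphism $\Spec(V,P)\to X$ for some log valuation ring $(V,P)$.
\end{corollary}

\begin{proof}
Apply Lemma \ref{lem:lex} to a chart around the image of the closed point.
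\end{proof}

Every valuation ring has an extension with algebraically closed fraction field, so such valuation rings witness all specializations in a scheme. Hence Corollary \ref{cor:lift} recovers the lifting of specializations in \cite[Theorem 2.15]{OPO}.

\section{Log \texorpdfstring{$v$}{v}-covers and exact morphisms}
\label{sec:covers}

This section contains the geometric part of the argument.

\begin{definition}[{\cite[\S 3]{OPO}}]
A morphism $f\colon Y\to X$ of qcqs fs log schemes is a \emph{log $v$-cover} if every morphism $\Spec(V,P)\to X$ from a log valuation ring lifts to $Y$ after some extension $(V,P)\to(W,Q)$.
\end{definition}

Omitting the monoids gives the definition of a $v$-cover of schemes. Log $v$-covers are stable under base change by the universal property of the saturated fiber product.

\begin{proposition}
\label{prop:underlying}
If $f\colon Y\to X$ is a log $v$-cover, then $\ul{f}$ is a $v$-cover.
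\end{proposition}

\begin{proof}
Given $\Spec V\to\ul{X}$, extend $V$ so that its fraction field is algebraically closed. Apply Corollary \ref{cor:lift}, lift to $Y$ after a further extension, and forget the log structures.
\end{proof}

Recall that a morphism $f\colon Y\to X$ of fs log schemes is \emph{exact at $y$} if $\ol{\cM}_{f(y)}$ is the inverse image of $\ol{\cM}_y$ under $\ol{\cM}_{f(y)}^\gp\to\ol{\cM}_y^\gp$. This homomorphism of free abelian groups is then injective. We call $f$ \emph{exact} if it is exact at every point. Every base change of an exact surjective morphism is surjective \cite[Proposition 2.2.2]{Nak1}. Finite morphisms are stable under base change, because $\ul{Y\times_XX'}$ is finite over $\ul{Y}\times_{\ul{X}}\ul{X'}$ \cite[\S III.2.1]{Ogus}.

The next lemma unwinds the construction of fiber products; compare \cite[\S 2]{Nak1}.

\begin{lemma}
\label{lem:product}
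Let $Y\to X\leftarrow X'$ be morphisms of fs log schemes, and let $y\in Y$ and $x'\in X'$ lie over $x\in X$. Put $Y'=Y\times_XX'$ and
\[
P=\ol{\cM}_x,\qquad Q=\ol{\cM}_y,\qquad P'=\ol{\cM}_{x'},\qquad D=Q^\gp\oplus_{P^\gp}P'^\gp.
\]
\begin{enumerate}
\item[(i)] If $y'\in Y'$ lies over $y$ and $x'$, then $\ol{\cM}_{y'}^\gp=D/D_\tors$, and $\ol{\cM}_{y'}$ is the saturation of the image of $Q\oplus P'$.
\item[(ii)] Suppose that every element of $P^\gp$ that maps into $Q$ also maps into $P'$. Then $Y'\to X'$ is exact at every such $y'$. In particular, exact morphisms are stable under base change.
\item[(iii)] Suppose that $X,Y,X'$ are strictly local with closed points $x,y,x'$, that $Y$ and $X'$ are finite over $X$, and that $Y\to X$ is exact. Let $p$ be the characteristic exponent of $k(x)$. If the torsion of $Q^\gp/P^\gp$ is killed by a power of $p$, then $Y'$ is strictly local.
\end{enumerate}
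\end{lemma}

\begin{proof}
After localizing at $x$, $y$, and $x'$, the log scheme $Y'$ is the spectrum of the log ring
\begin{equation}
\label{eq:product}
R\longrightarrow(\cO_y\otimes_{\cO_x}\cO_{x'})\otimes_{\Z[\cM_y\oplus\cM_{x'}]}\Z[R],
\qquad R=(\cM_y\oplus_{\cM_x}\cM_{x'})^\sat.
\end{equation}
We write $R$ multiplicatively. The group $D$ is the quotient of $R^\gp$ by the image of $\cO_y^*\times\cO_{x'}^*$. Let $U\subset R^\gp$ be the inverse image of $D_\tors$. Since $R$ is saturated, $U\subset R^*$.

(i) Every $r\in R$ has a power of the form $uv$ with $u\in\cM_y$ and $v\in\cM_{x'}$. If $r$ becomes a unit at $y'$, then $u$ and $v$ are units, so $r\in U$. Therefore $\ol{\cM}_{y'}=R/U$.

(ii) Suppose $a\in P'^\gp$ maps into $\ol{\cM}_{y'}$. By (i), $(0,na)=(q,c)$ in $D$ for some $n\geq1$, $q\in Q$, and $c\in P'$. Thus some element of $P^\gp$ maps to $q$ in $Q^\gp$ and to $na-c$ in $P'^\gp$. By hypothesis $na-c\in P'$. Hence $na\in P'$, and so $a\in P'$.

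(iii) The log scheme $Y'$ is finite over $X$. It is nonempty, since the fiber of $Y\to X$ over $x$ is exact and surjective. It remains to show that $Y'$ has at most one closed point.

Let $k$ be an algebraic closure of $k(x)$. Each of $\cO_y$ and $\cO_{x'}$ has a unique $\cO_x$-algebra homomorphism to $k$. By \eqref{eq:product}, a $k$-point of $Y'$ over $x$ is therefore a homomorphism $\varphi\colon R\to(k,\times)$ with prescribed values on $\cM_y\oplus\cM_{x'}$. By the proof of (i), $\varphi$ vanishes outside $U$. The exact sequence
\[
0\to P'^\gp\to D\to Q^\gp/P^\gp\to0
\]
embeds $D_\tors$ in $Q^\gp/P^\gp$, so $D_\tors$ is killed by some $p^e$. For $r\in U$ the value $\varphi(r)^{p^e}$ is thus prescribed, and it determines $\varphi(r)$.
\end{proof}

The following lemma is a weak form of results of Illusie--Kato--Nakayama \cite{IKN} and F.~Kato \cite{FKato}; see also \cite[Theorem III.2.6.7]{Ogus}. Since we only need exactness, a short proof is available.

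\begin{lemma}
\label{lem:exact}
For every morphism $Y\to X$ of qcqs fs log schemes, there is a qcqs log \'etale cover $X'\to X$ such that $Y\times_XX'\to X'$ is exact.
\end{lemma}

\begin{proof}
Passing to a finite affine cover, we may assume that $X$ has an fs chart $M$. For $y\in Y$, let $M_y\subset M^\gp$ be the inverse image of $\ol{\cM}_y$. These monoids are finitely generated by Gordan's lemma. Only finitely many occur, because $Y\to X$ is covered by finitely many charts $M\to N$ and each $N$ has finitely many faces. Choose a finite set $E\subset M^\gp$ containing generators of every $M_y$.

Write each $e\in E$ as $a-b$ with $a,b\in M$, and form the log blow-up of $X$ along the ideal $(a,b)$. Let $X'$ be the fiber product over $X$ of these log blow-ups. It is a log \'etale cover of $X$ \cite[\S III.2.6]{Ogus}. For every $x'\in X'$ and $e\in E$, one of $\pm e$ maps into $\ol{\cM}_{x'}$.

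Let $y'\in Y\times_XX'$ lie over $y$ and $x'$, and let $e\in E\cap M_y$. If $-e$ maps into $\ol{\cM}_{x'}$, then both $e$ and $-e$ map into $\ol{\cM}_{y'}$. As $\ol{\cM}_{x'}\to\ol{\cM}_{y'}$ is local, $-e$ is then zero in $\ol{\cM}_{x'}$. So in either case $e$ maps into $\ol{\cM}_{x'}$, and hence all of $M_y$ does. Since $M^\gp$ surjects onto the stalks of $\ol{\cM}_X^\gp$, Lemma \ref{lem:product}(ii) gives exactness at $y'$.
\end{proof}

We close the section with the topological description of log $v$-covers, which is not used later. A quasi-compact morphism is \emph{subtrusive} if every specialization in the target is the image of a specialization in the source \cite[\S 2]{Rydh}. The proof below adapts the familiar argument that $v$-covers of schemes pass to limits. It needs neither log blow-ups nor fans.

\begin{theorem}[{\cite[Theorem 3.23]{OPO}}]
\label{thm:subtrusive}
A morphism $f\colon Y\to X$ of qcqs fs log schemes is a log $v$-cover if and only if all its base changes in fs log schemes are subtrusive.
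\end{theorem}

\begin{proof}
Subtrusiveness is local on the target, and $v$-covers of schemes are subtrusive. So Proposition \ref{prop:underlying} gives the forward implication.

For the converse, let $(V,P)$ be a log valuation ring with residue field $k$, and let $\Spec(V,P)\to X$ be given. For a $V$-algebra $B$, put $c(B)=(B/B_\tors)\otimes_Vk$, where $B_\tors$ is the $V$-torsion. Since $B/B_\tors$ is flat over $V$, going down shows that $c(B)\neq0$ if and only if the specialization from the generic to the closed point of $\Spec V$ lifts to $\Spec B$.

We may assume that $\ul{X}=\Spec A$ and that $X$ has an fs chart $M$, which then maps to $P$. Cover $Y$ by finitely many affine opens $\Spec B_j$ with fs charts $M\to N_j$. For a saturated submonoid $L\subset P$ containing the image of $M$, the fiber product $Y\times_X\Spec(V,L)$ is covered by the spectra of the log rings
\[
R_j(L)=(N_j\oplus_ML)^\sat\longrightarrow B_j(L)=(B_j\otimes_AV)\otimes_{\Z[N_j\oplus L]}\Z[R_j(L)].
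\]
By hypothesis, the ring $\prod_jc(B_j(L))$ is nonzero when $L$ is fs. Its formation commutes with filtered unions in $L$, and $P$ is the filtered union of such fs submonoids. A filtered colimit of nonzero rings is nonzero, so $c(B_j(P))\neq0$ for some $j$.

Hence there is a homomorphism $B_j(P)\to W$ to a valuation ring that extends $V$ and has algebraically closed fraction field. Lemma \ref{lem:lex} factors $R_j(P)\to W$ through a log valuation ring $(W,Q)$. This gives the extension $(V,P)\to(W,Q)$ and the lift to $Y$.
\end{proof}

\section{Log \'etale cohomology}
\label{sec:cohomology}

In this section we prove the descent theorem. Fix a scheme $S$ with trivial log structure and a torsion sheaf $\cG$ on $S_\et$. We write $\cG$ also for its pullbacks, and $\lSch_{qcqs}/S$ for the category of qcqs fs log schemes over $S$.

Let $\cF$ be a presheaf on $\lSch_{qcqs}/S$ with values in the derived $\infty$-category $D(\Z)^{\geq0}$. A morphism $Y\to X$ with \v{C}ech nerve $Y_\bullet$ satisfies \emph{$\cF$-descent} if $\cF(X)\to\Tot\cF(Y_\bullet)$ is an equivalence. It satisfies \emph{universal $\cF$-descent} if all its base changes satisfy $\cF$-descent.

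\begin{theorem}[{\cite[Theorem 4.10]{OPO}}]
\label{thm:main}
The functor $\cF(X)=R\Gamma_\letale(X,\cG)$ on $\lSch_{qcqs}/S$ satisfies log $v$-descent. That is, it sends finite disjoint unions to products, and every log $v$-cover satisfies universal $\cF$-descent.
\end{theorem}

We use the following known facts.
\begin{enumerate}
\item[(a)] If $f$ and $g$ satisfy universal $\cF$-descent, then so does $f\circ g$. If $f\circ g$ does, then so does $f$ \cite[Lemma 3.4]{BM}.
\item[(b)] For a torsion \'etale sheaf $K$ on a qcqs scheme, $R\Gamma_\et(-,K)$ satisfies descent for $v$-covers of that scheme \cite[Proposition 5.2]{BM}. The reference has an affine base, and Zariski descent removes this restriction. By truncation, $K$ may also be a bounded below complex with torsion cohomology sheaves.
\item[(c)] The natural map $R\Gamma_\ket(X,\cG)\to R\Gamma_\letale(X,\cG)$ is an equivalence for $X\in\lSch_{qcqs}/S$ \cite[Lemma 5.3, Proposition 5.4(2)]{Nak2}.
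\item[(d)] The functor $R\Gamma_\ket(-,\cG)$ sends cofiltered limits in $\lSch_{qcqs}/S$ with strict affine transition morphisms to colimits \cite[Lemma 4.2]{Nak1}.
\end{enumerate}
By (c), we may compute $\cF$ on Kummer \'etale sites. Let $\varepsilon_X\colon X_\ket\to\ul{X}_\et$ be the projection. For $g\colon Y\to X$, fact (d) identifies the stalks of $R(\varepsilon_Xg)_*\cG$ with the complexes $\cF(Y\times_XX^{\mathrm{sh}})$, where $X^{\mathrm{sh}}$ runs over the strict henselizations of $X$.

Next we recall the local structure of the Kummer \'etale site; see \cite[\S 4]{Nak1}, \cite[\S 4]{Illusie}, and \cite[\S 4]{AHLS}. Let $T$ be a strictly local fs log scheme over $S$ with closed point $t$ and residue characteristic exponent $p$. Set $\hZ=\lim\Z/m$ and $\hZ(1)=\lim\mu_m$, with $m$ prime to $p$. The \emph{log inertia group} of $T$ is the finite free $\hZ$-module
\[
I_T=\Hom(\ol{\cM}_t^\gp,\hZ(1)).
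\]
A section of $\cM_t\to P:=\ol{\cM}_t$ gives a chart $T\to\A_P=\Spec(\Z[P],P)$. For $m$ prime to $p$, the root cover
\[
T_m=T\times_{\A_P}\A_{\frac1mP}
\]
is strictly local with characteristic monoid $\frac1mP$. It is a Galois Kummer \'etale cover of $T$ with group $I_T/m$. The $T_m$ are cofinal among the Kummer \'etale neighborhoods of a log geometric point over $t$. This yields the following standard formula; compare \cite[Theorem 2.4]{KN}.

\begin{lemma}
\label{lem:inertia}
There are isomorphisms $H^q_\ket(T,\cG)\cong H^q(I_T,\cG_t)$, natural for local morphisms in $T$. The right side is continuous cohomology for the trivial action.
\end{lemma}

\begin{proof}
By cofinality, $\colim_mH^q_\ket(T_m,\cG)$ is $\cG_t$ for $q=0$ and vanishes for $q>0$. The Cartan--Leray spectral sequence of the tower gives the isomorphism. For a local morphism $T'\to T$, the chosen charts are compatible up to a homomorphism $P^\gp\to\cO(T')^*$. This homomorphism has a compatible system of $m$-th roots, as $T'$ is strictly local. Hence $T'\to T$ lifts to a map of towers equivariant for $I_{T'}\to I_T$, which proves naturality.
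\end{proof}

The theorem will follow from two special cases.

\begin{proposition}
\label{prop:strict}
A strict morphism $h\colon Z\to X$ in $\lSch_{qcqs}/S$ such that $\ul{h}$ is a $v$-cover satisfies universal $\cF$-descent.
\end{proposition}

\begin{proof}
The hypothesis is stable under base change, so it suffices to prove $\cF$-descent. Put $K=R\varepsilon_{X*}\cG$. By Lemma \ref{lem:inertia}, its cohomology sheaves are torsion. A strict morphism $T\to X$ induces isomorphisms on the log inertia groups of strict henselizations. By the same lemma, $K|_{\ul{T}}\to R\varepsilon_{T*}\cG$ is then an equivalence on stalks. Thus $\cF(T)\simeq R\Gamma_\et(\ul{T},K)$, naturally in $T$. The \v{C}ech nerve of $h$ is strict over $X$, and its underlying simplicial scheme is the \v{C}ech nerve of $\ul{h}$. Now apply (b).
\end{proof}

\begin{proposition}
\label{prop:finite}
A finite exact surjective morphism $g\colon Y\to X$ in $\lSch_{qcqs}/S$ satisfies universal $\cF$-descent.
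\end{proposition}

\begin{proof}
Again the hypotheses are stable under base change, so it suffices to prove $\cF$-descent. Let $g_\bullet\colon Y_\bullet\to X$ be the \v{C}ech nerve. The map $\cF(X)\to\Tot\cF(Y_\bullet)$ is obtained by taking global sections of
\[
R\varepsilon_{X*}\cG\longrightarrow\Tot R(\varepsilon_Xg_\bullet)_*\cG.
\]
Stalks commute with this totalization, because all its terms lie in degrees $\geq0$. We may therefore assume that $X$ is strictly local, with closed point $x$ and residue characteristic exponent $p$. Then $Y$ is a nonempty finite disjoint union of strictly local log schemes $Y^a$. Let $P$ and $Q_a$ be the characteristic monoids at the closed points of $X$ and $Y^a$, and set $C_a=Q_a^\gp/P^\gp$.

\emph{We may assume that the torsion of each $C_a$ is killed by a power of $p$.} Choose $m$ prime to $p$ that kills the prime-to-$p$ torsion of every $C_a$. The root cover $X_m\to X$ satisfies universal $\cF$-descent, and the terms of its \v{C}ech nerve are finite disjoint unions of copies of $X_m$. Interchanging two totalizations, we see that it suffices to treat $Y\times_XX_m\to X_m$. By Lemma \ref{lem:product}(i), this base change replaces $C_a$ by its quotient by the image of $D_\tors$, where $D=Q_a^\gp\oplus_{P^\gp}\frac1mP^\gp$. That image is finite and contains the $m$-torsion of $C_a$: if $u\in Q_a^\gp$ and $mu=b\in P^\gp$, then $(u,-b/m)\in D$ is killed by $m$. This proves the reduction.

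\emph{The \v{C}ech nerve on inertia groups.} Write $I=I_X$ and $I_a=I_{Y^a}$. By Lemma \ref{lem:product}(iii) and induction on $n$, each $Y^{a_0}\times_X\dots\times_XY^{a_n}$ is strictly local. The functor $\Hom(-,\hZ(1))$ kills torsion and turns pushouts into fiber products. So by Lemma \ref{lem:product}(i), the log inertia group of this log scheme is
\[
I_{a_0\dots a_n}=I_{a_0}\times_I\dots\times_II_{a_n}.
\]
For each $q$, Lemma \ref{lem:inertia} now identifies the augmented complex $H^q_\ket(X,\cG)\to H^q_\ket(Y_\bullet,\cG)$ with
\begin{equation}
\label{eq:cech}
0\to H^q(I,\cG_x)\to\prod_{a_0}H^q(I_{a_0},\cG_x)\to\prod_{a_0,a_1}H^q(I_{a_0a_1},\cG_x)\to\cdots.
\end{equation}
The differential is $\sum_i(-1)^id_i^*$, where $d_i$ omits the $i$-th factor.

\emph{The contraction.} Fix one index $o$. Since $p$ is invertible in $\hZ$, we have $\Ext^1_\Z(C_o,\hZ(1))=0$. Thus $I_o\to I$ is surjective. As $I$ is a finite free $\hZ$-module, there is a continuous linear section $s\colon I\to I_o$. Define homomorphisms
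\[
\sigma\colon I_{a_0\dots a_n}\to I_{oa_0\dots a_n},\qquad(\gamma_0,\dots,\gamma_n)\mapsto(s(\gamma),\gamma_0,\dots,\gamma_n),
\]
where $\gamma\in I$ is the common image of the $\gamma_i$. In degree $-1$, put $\sigma=s$. Then $d_0\sigma=\mathrm{id}$ and $d_{i+1}\sigma=\sigma d_i$, so $\sigma^*$ is a contracting homotopy of \eqref{eq:cech}. The first quadrant spectral sequence
\[
E_1^{n,q}=H^q_\ket(Y_n,\cG)\Longrightarrow H^{n+q}(\Tot\cF(Y_\bullet))
\]
now shows that $\cF(X)\to\Tot\cF(Y_\bullet)$ is an equivalence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By its definition, $\cF$ sends finite disjoint unions to products, and log \'etale covers satisfy universal $\cF$-descent. Let $f\colon Y\to X$ be a log $v$-cover. Lemma \ref{lem:exact} gives a log \'etale cover $X'\to X$ such that $f'\colon Y'=Y\times_XX'\to X'$ is exact. Since $f'$ is a log $v$-cover, $\ul{f'}$ is a $v$-cover by Proposition \ref{prop:underlying}. Consider
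\[
Y'\longrightarrow\ul{Y'}\times_{\ul{X'}}X'\longrightarrow X'\longrightarrow X.
\]
The first morphism is exact and is the identity on underlying schemes, so Proposition \ref{prop:finite} applies to it. Proposition \ref{prop:strict} applies to the second, and the third is a log \'etale cover. By (a), the composite satisfies universal $\cF$-descent. It factors through $f$, so by (a) again $f$ satisfies universal $\cF$-descent.
\end{proof}

\begin{remark}
Two morphisms illustrate Proposition \ref{prop:finite} over an algebraically closed field $k$ of characteristic $p>0$. The first is the projection from the standard log point to $\Spec k$. The second is the endomorphism of the standard log point induced by $p\colon\N\to\N$. Neither has a section, and they fall under different parts of the proof in \cite{OPO}. On log inertia groups they induce $\hZ(1)\to0$ and $p\colon\hZ(1)\to\hZ(1)$, and both of these maps are split surjections.
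\end{remark}

\end{document}
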